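\documentclass{tac}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathscr E}
\newcommand{\Rel}{\mathbb R\mathbf{el}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\hto}{\mathrel{\relbar\joinrel\mapstochar\joinrel\rightarrow}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Zn}{\mathbb Z/n}

\title{Transitive Closure in Double Categories of Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\begin{document}

\maketitle

\begin{abstract}
A Kleene `double category of relations' is defined in this paper as a `double category of relations' with finite unions and a closure operation subject to Kozen's induction rule. The first main result is that these finitely many axioms are complete for the positive calculus of relations with transitive closure, and more generally for every inclusion whose right side takes closures only of binary relations. The second is that the operations of an allegory do not suffice for this. No finite set of valid quasi-equations, or even of valid universal sentences, implies all the equations of relational Kleene lattices or of relational Kleene allegories.
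\end{abstract}

\tableofcontents

\section{Introduction}

`Double categories of relations' were defined in \cite{Lambert} as a double-categorical form of the `bicategories of relations' of \cite{CW}. Like the allegories of \cite{FS}, they provide axioms for the calculus of relations. The uses proposed for them in \cite{Lambert} include databases, ologs and relational theories. Each of these calls for an operation missing from all three axiom systems, namely, reflexive-transitive closure. This paper asks whether the calculus of relations has a finite and complete set of axioms once closure is included. The answer depends on the formalism. It is positive for `double categories of relations' and negative for the operations of an allegory.

The model for the question is Kleene algebra. The equations satisfied by union, composition and closure have no finite basis \cite{Redko}. Nonetheless they all follow from finitely many \emph{quasi}-equations, the important one being an induction rule \cite{Kozen}. Adding intersection gives the relational \textbf{Kleene lattices} of \cite{AMN}, and adding converse as well gives the relational \textbf{Kleene allegories} of \cite{BP}. The equational theories are decidable \cite{BP}, \cite{Nakamura}, but the problem of axiomatizing them, for which see \cite{AMN} and the survey \cite{Pous}, has to the author's knowledge remained open. The best positive result is that Kleene lattices \emph{without the identity relation} have a finite quasi-equational axiomatization \cite{DP18}. There are negative results for signatures without closure in \cite[\S 2.158]{FS}, \cite{HM} and \cite{DP20}. These do not settle the problem, since one induction rule may well generate infinitely many closure-free equations.

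On the categorical side, `bicategories of relations' are complete for conjunctive queries \cite{BSS}, and this has been extended to unions \cite{BDS}. Closure has been added to that setting in \cite{BDD}. The first main result supplies a completeness theorem. Call a `double category of relations' \textbf{Kleene} if it has finite unions and closures satisfying Kozen's rule, as in Definition \ref{define:Kleene}. The following is a special case of Theorem \ref{theorem:Completeness}.

\theorem
Every inclusion between terms built from composition, identity, converse, finite intersections, finite unions and closure that is valid for relations between sets holds in every Kleene `double category of relations'.
\endtheorem

The full statement allows relations of any arity, closures with parameters, and closures of relations between tuples on the left of the inclusion. In particular it covers containment of the regular queries of \cite{RRV}. Proposition \ref{prop:Sharp} shows that if closures of relations between pairs are allowed on the right, then no effective set of axioms is complete.

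The proof uses products in an essential way, since its induction hypotheses are predicates of more than two variables. The second main result, Theorem \ref{theorem:NoFiniteAxioms}, shows that this cannot be avoided.

\theorem
Take any signature consisting of intersection, composition and identity, together with any of union, the empty relation, the full relation, converse and closure. No finite set of universal sentences valid for binary relations implies all the valid equations in that signature.
\endtheorem

Thus the analogue of Kozen's theorem fails both for Kleene lattices and for Kleene allegories, and the omission of the identity in \cite{DP18} is necessary. It also follows that the choice between allegories and `double categories of relations', left open to preference in \cite{Lambert}, has consequences for what can be finitely axiomatized.

The completeness theorem occupies \S \ref{section:Kleene}--\S \ref{section:Completeness}. The idea is that a finite structure has only finitely many possible descriptions of a given rank, and that descriptions can be glued \emph{provably}. Gluing of this kind goes back to \cite{FV}. It underlies decision procedures for recursive queries such as that of \cite{Courcelle}, and was used in \cite{GtC} to prove completeness theorems for classical logics on finite trees. Here it is carried out with no negation or implication. The negative result is reduced in \S \ref{section:LocalRepresentations} to the construction of algebras that are representable in small pieces, a method going back to \cite{Monk}. The algebras are built in \S \ref{section:Lattices} and \S \ref{section:Allegories}. Some remaining questions are collected in \S \ref{section:Prospectus}.

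Conventions on double categories are those of \cite{Lambert}. In particular $R\otimes S$ is the composite of proarrows in diagrammatic order. The external identity is written $1$, the converse $R^\circ$, and the closure $R^\star$.

\section{Kleene `Double Categories of Relations'}
\label{section:Kleene}

Recall \cite[\S 3]{Lambert} that a `\textbf{double category of relations}' $\D$ is a locally posetal cartesian equipment satisfying the Frobenius Law. By the characterization theorem of \cite{Nasu}, a cartesian equipment satisfies that law if, and only if, it is equivalent to the double category of relations of an elementary existential fibration. For present purposes this means that regular logic may be used in $\D$. A \textbf{predicate} on an object $A$ is a proarrow from $A$ to the terminal object. Proarrows $A\hto B$ correspond to predicates on $A\times B$, the identity is equality, local products are conjunctions, and $(R\otimes S)(x,z)$ is $\exists y\,(R(x,y)\wedge S(y,z))$. The order on predicates is written $\vdash$.

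\definition \label{define:Kleene}
A `double category of relations' $\D$ is \textbf{Kleene} if
\begin{enumerate}
\item each poset $\D(A,B)$ has finite joins, preserved by $\otimes$ in each variable;
\item for each $R\colon A\hto A$ there is $R^\star\colon A\hto A$ with $1\vee (R^\star\otimes R)\leq R^\star$, such that
\[
S\otimes R\leq S \quad\text{implies}\quad S\otimes R^\star\leq S
\]
for every $S\colon C\hto A$.
\end{enumerate}
\enddefinition

Substitution along an arrow and conjunction with a fixed predicate are both given by composition with a proarrow. So they preserve finite joins, and coherent logic is sound in $\D$.

\example
$\Rel(\E)$ is Kleene for any elementary topos $\E$. Take $R^\star$ to be the least preorder containing $R$. If $S\otimes R\leq S$, then $\forall c\,(S(c,u)\Rightarrow S(c,v))$ is a preorder containing $R$, hence containing $R^\star$. Note that $R^\star$ need not be the join of the finite powers of $R$. This fails for instance in a nonprincipal countable ultrapower of $\set$. So, completeness will not follow merely by expanding closures into powers.
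\endexample

Closures of relations depending on a parameter require no further axiom.

\lemma \label{lemma:Parameters}
Let $\D$ be Kleene and let $\rho(u,v,z)$ be a predicate on $A\times A\times C$. There is a unique predicate $\rho^\star(u,v,z)$ such that
\begin{enumerate}
\item $u=v\vdash\rho^\star(u,v,z)$ and $\rho^\star(u,v,z)\wedge\rho(v,w,z)\vdash\rho^\star(u,w,z)$;
\item for any $f\colon C'\to C$ and any predicate $\theta$ on $A\times C'$, if $\theta(u,z')\wedge\rho(u,v,fz')\vdash\theta(v,z')$, then $\theta(u,z')\wedge\rho^\star(u,v,fz')\vdash\theta(v,z')$.
\end{enumerate}
It is transitive, and its formation commutes with substitution for $z$. Moreover, for any predicate $\Gamma(z)$, if $\Gamma\wedge\sigma\vdash\rho$, then $\Gamma\wedge\sigma^\star\vdash\rho^\star$.
\endlemma
\proof
Let $R\colon A\times C\hto A\times C$ relate $(u,z)$ to $(v,z_1)$ when $\rho(u,v,z)\wedge z=z_1$. Define $\rho^\star(u,v,z)$ to be $R^\star((u,z),(v,z))$. Then (1) is immediate. For (2), let $S\colon C'\hto A\times C$ relate $z'$ to $(u,z)$ when $\theta(u,z')\wedge z=fz'$. The hypothesis gives $S\otimes R\leq S$. Hence $S\otimes R^\star\leq S$, which gives the conclusion.

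Uniqueness follows by applying (2) for one candidate with $\theta$ the other, its first argument being treated as a parameter. Since (1) and (2) are inherited by substitution instances, uniqueness gives the statement about substitution. Transitivity is (2) for $\rho$ with $\theta=\rho^\star(w,-,z)$. The last statement is (2) for $\sigma$ with $\theta=\Gamma(z)\wedge\rho^\star(w,-,z)$.
\endproof

Now fix a finite single-sorted signature of relation symbols.

\definition
\textbf{Formulas} are built from atomic formulas, including equalities, by finite conjunctions, finite disjunctions, existential quantification and the following rule. If $\rho(\bar u,\bar v,\bar z)$ is a formula and the tuples $\bar u,\bar v,\bar x,\bar y$ have the same length, then $\rho^\star(\bar x,\bar y,\bar z)$ is a formula. A formula is \textbf{unary} if these tuples have length one at every use of the rule.
\enddefinition

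An \textbf{interpretation} in $\D$ is an object $A$ with a predicate on $A^n$ for each $n$-ary symbol. By Lemma \ref{lemma:Parameters} it extends to all formulas. Two formulas are \textbf{equivalent} if they agree under every interpretation in every Kleene $\D$. A \textbf{structure} is an interpretation in $\Rel(\set)$, and may be empty. All formulas are preserved by homomorphisms of structures. Notice that any term built from binary relation symbols by $\otimes$, $1$, $(-)^\circ$, $\wedge$, $\top$, $\vee$, $0$ and $(-)^\star$ is expressed by a unary formula in two free variables.

\section{Descriptions of Finite Structures}
\label{section:Descriptions}

Unary formulas can be stratified so that each stratum is finite. The usual stratification by quantifier depth is not preserved by the gluing argument below, so quantifiers and closures are counted together. For formulas $\alpha(u)$, $\rho(u,v)$ and $\beta(v)$, possibly with parameters, write
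\[
\langle\alpha,\rho,\beta\rangle \;=\; \exists u\,\exists v\,\bigl(\alpha(u)\wedge\rho^\star(u,v)\wedge\beta(v)\bigr).
\]

\definition
The formulas of \textbf{rank} $0$ are the finite lattice combinations of atomic formulas. Those of rank $r+1$ are the finite lattice combinations of atomic formulas and of formulas $\langle\alpha,\rho,\beta\rangle$ with $\alpha,\rho,\beta$ of rank $r$.
\enddefinition

A formula of rank $r$ is also of rank $r+1$, and rank is preserved by substituting variables for variables.

\lemma \label{lemma:Ranks}
Every unary formula is equivalent to one having a rank. For each $r$ and each finite context, there are up to equivalence only finitely many formulas of rank $r$.
\endlemma
\proof
Since $\bot^\star$ is equality, $\exists u\,\alpha$ is equivalent to $\langle\alpha,\bot,\top\rangle$. Also $\rho^\star(x,y)$ is equivalent to $\langle u=x,\rho,v=y\rangle$. The second statement follows by induction on $r$, for all contexts at once, since finitely generated distributive lattices are finite.
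\endproof

A \textbf{pointed structure} in a context $\bar x$ is a finite structure $M$ with a value in $M$ for each variable of $\bar x$. Its \textbf{description} $\tau^r_M(\bar x)$ is the conjunction of the formulas of rank $r$ in context $\bar x$ that are true in $M$, one being taken from each equivalence class. This is itself a formula of rank $r$.

For the rest of this section and the next, fix an interpretation in a Kleene $\D$, to which $\vdash$ refers. Evidently $\tau^{r+1}_M\vdash\tau^r_M$. Likewise, the description of $M$ entails the description of $M$ in any smaller context.

\lemma \label{lemma:Diagram}
If every element of $M$ is the value of a variable, then the conjunction of the atomic formulas true in $M$ entails $\tau^r_M$.
\endlemma
\proof
Show by induction on $r$ that this conjunction entails each formula of rank $r$ true in $M$. The only case of interest is $\langle\alpha,\rho,\beta\rangle$. A path witnessing it consists of the values of some variables $x_0,\dots,x_n$ of the context. The formulas $\alpha(x_0)$, $\rho(x_j,x_{j+1})$ and $\beta(x_n)$ are then true in $M$ and of lower rank. So they are entailed, and together they entail $\langle\alpha,\rho,\beta\rangle$.
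\endproof

Let $M_0$ and $M_1$ be pointed structures in contexts $\bar x_0$ and $\bar x_1$, which may share variables. Their \textbf{amalgam} $M_0+M_1$ is the quotient of the disjoint union identifying the two values of each shared variable. Its relations are the images of those of $M_0$ and $M_1$. It is pointed in the context $\bar x_0\cup\bar x_1$, and satisfies every formula that $M_0$ or $M_1$ does. The following is the key step.

\proposition \label{prop:Gluing}
For all pointed structures $M_0$ and $M_1$ and all $r$,
\[
\tau^r_{M_0}(\bar x_0)\wedge\tau^r_{M_1}(\bar x_1)\vdash\tau^r_{M_0+M_1}(\bar x_0\cup\bar x_1).
\]
\endproposition
\proof
Argue by induction on $r$, for all $M_0$, $M_1$ and all contexts at once. Write $\Gamma$ for the left side and $M$ for the amalgam. It must be shown that $\Gamma$ entails every formula of rank $r$ true in $M$. Conjunctions and disjunctions are immediate.

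Consider atomic formulas. Two variables with the same value in $M$ are joined by a chain of variables, in which consecutive ones have the same value in $M_0$ or in $M_1$. So $\Gamma$ entails that they are equal. Next suppose that $p(y_1,\dots,y_n)$ holds in $M$. It is witnessed by a tuple $(e_1,\dots,e_n)$ in the relation $p$ of some $M_i$. Each $e_j$ is either the value of $y_j$ in $M_i$ or is identified with another element. In both cases it is the value in $M_i$ of a variable $y'_j$ having the same value in $M$ as $y_j$. Thus $\Gamma$ entails $p(y'_1,\dots,y'_n)$ and each $y_j=y'_j$.

Now suppose that $\langle\alpha,\rho,\beta\rangle$ holds in $M$, with $\alpha,\rho,\beta$ of rank $r-1$. Choose a witnessing path and lift its points to elements $e_0,\dots,e_n$ of the disjoint union. For $e\in M_i$, let $\theta_e(u)$ be the description of rank $r-1$ of $M_i$ in the context $\bar x_i,u$, where $u$ is a new variable with value $e$. Define $\theta_{e,e'}(u,v)$ in the same way when $e$ and $e'$ lie in the same $M_i$. The new variables are not shared, so they do not alter the underlying structure of the amalgam. The inductive hypothesis therefore gives
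\begin{align}
\Gamma\wedge\theta_{e_0}(u)&\vdash\alpha(u), \qquad \Gamma\wedge\theta_{e_n}(v)\vdash\beta(v), \label{eq:Ends}\\
\Gamma\wedge\theta_{e_j,e_{j+1}}(u,v)&\vdash\rho(u,v) \quad\text{if $e_j,e_{j+1}$ lie on the same side,} \label{eq:Same}\\
\Gamma\wedge\theta_{e_j}(u)\wedge\theta_{e_{j+1}}(v)&\vdash\rho(u,v) \quad\text{if they lie on different sides.} \label{eq:Different}
\end{align}
Cut the path into maximal runs lying on one side. For such a run $e_p,\dots,e_q$ in $M_i$, let $\sigma$ be the disjunction of the $\theta_{e_j,e_{j+1}}$ for $p\leq j<q$. The formula $\langle\theta_{e_p},\sigma,\theta_{e_q}\rangle$ has rank $r$, lies in context $\bar x_i$, and is true in $M_i$. So $\Gamma$ entails it. By \eqref{eq:Same} and Lemma \ref{lemma:Parameters}, $\Gamma\wedge\sigma^\star\vdash\rho^\star$. Hence
\[
\Gamma\vdash\exists u\,\exists v\,\bigl(\theta_{e_p}(u)\wedge\rho^\star(u,v)\wedge\theta_{e_q}(v)\bigr)
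\]
for each run. Introduce witnesses for these finitely many formulas. By \eqref{eq:Different}, the last witness of each run is related by $\rho$ to the first witness of the next. Transitivity of $\rho^\star$ and \eqref{eq:Ends} now give $\langle\alpha,\rho,\beta\rangle$.
\endproof

\section{Completeness Theorem}
\label{section:Completeness}

Fix a rank $r$ and omit it from the notation. For any formula $\varphi$ in a context $\bar x$, unary or not, put
\[
\Theta_\varphi(\bar x)=\bigvee\{\tau_M(\bar x)\mid M \text{ is a pointed structure satisfying }\varphi\}.
\]
This is a finite disjunction by Lemma \ref{lemma:Ranks}. It serves as the induction hypothesis for every closure occurring in $\varphi$.

\proposition \label{prop:Invariant}
For every formula $\varphi$ and every context containing its free variables, $\varphi\vdash\Theta_\varphi$.
\endproposition
\proof
By introducing existential quantifiers and equalities, it may be assumed that in each subformula $\rho^\star(\bar x,\bar y,\bar z)$ all the displayed variables are distinct. Now argue by induction on $\varphi$.

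Suppose that $\varphi$ is a finite conjunction of atomic formulas. Let $M$ have as elements the variables of the context modulo the equalities in $\varphi$, and as related tuples only those that $\varphi$ asserts. Then $M$ satisfies $\varphi$, and $\varphi$ entails every atomic formula true in $M$. So $\varphi\vdash\tau_M$ by Lemma \ref{lemma:Diagram}.

Finite disjunctions are immediate. If $M$ satisfies $\varphi$, then $M$ with $x$ dropped from the context satisfies $\exists x\,\varphi$. So $\Theta_\varphi\vdash\Theta_{\exists x\,\varphi}$, which settles the quantifier. For a conjunction, $\Theta_\varphi\wedge\Theta_{\varphi'}$ is a disjunction of formulas $\tau_M\wedge\tau_{M'}$ with $M$ satisfying $\varphi$ and $M'$ satisfying $\varphi'$. Each entails $\tau_{M+M'}$ by Proposition \ref{prop:Gluing}, and $M+M'$ satisfies $\varphi\wedge\varphi'$.

Finally let $\varphi$ be $\rho^\star(\bar x,\bar y,\bar z)$, where $\bar z$ lists all the remaining variables of the context. Write $\Theta$ for $\Theta_\varphi$. Any pointed structure satisfying $\bar x=\bar y$ satisfies $\varphi$. So the first case gives $\bar x=\bar y\vdash\Theta(\bar x,\bar y,\bar z)$. The claim is that also
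\begin{equation} \label{eq:Step}
\Theta(\bar x,\bar u,\bar z)\wedge\rho(\bar u,\bar y,\bar z)\vdash\Theta(\bar x,\bar y,\bar z).
\end{equation}
By the inductive hypothesis for $\rho$, the left side entails a disjunction of formulas
\[
\tau_M(\bar x,\bar u,\bar z)\wedge\tau_{M'}(\bar u,\bar y,\bar z)
\]
in which $M$ satisfies $\rho^\star(\bar x,\bar u,\bar z)$ and $M'$ satisfies $\rho(\bar u,\bar y,\bar z)$. Each entails $\tau_{M+M'}$ by Proposition \ref{prop:Gluing}. The amalgam satisfies $\rho^\star(\bar x,\bar y,\bar z)$, so dropping $\bar u$ from its context gives a disjunct of $\Theta(\bar x,\bar y,\bar z)$. This proves \eqref{eq:Step}. By Lemma \ref{lemma:Parameters}(2), with $\bar x$ and $\bar z$ as parameters, it follows that $\varphi\vdash\Theta$.
\endproof

Now the first main result can be proved.

\theorem \label{theorem:Completeness}
Let $\varphi$ be any formula and $\psi$ a unary formula in the same context. The following are equivalent:
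\begin{enumerate}
\item $\varphi$ implies $\psi$ in every finite structure;
\item $\varphi$ implies $\psi$ in every structure;
\item $\varphi\vdash\psi$ under every interpretation in every Kleene `double category of relations'.
\end{enumerate}
\endtheorem
\proof
Clearly (3) implies (2) and (2) implies (1). Assume (1). By Lemma \ref{lemma:Ranks}, $\psi$ may be taken to have some rank $r$. Every pointed structure $M$ satisfying $\varphi$ satisfies $\psi$, so that $\tau^r_M\vdash\psi$. Hence $\varphi\vdash\Theta_\varphi\vdash\psi$ by Proposition \ref{prop:Invariant}.
\endproof

\corollary
An equation of Kleene allegories is valid for relations between sets if, and only if, it holds for endo-proarrows in every Kleene `double category of relations'.
\endcorollary
\proof
Both sides of such an equation are expressed by unary formulas.
\endproof

\remark
Only one of Kozen's two induction rules has been used. That one suffices for Kleene algebra is known; see \cite{KS}. Tabulators and comprehension schemes have not been used at all.
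\endremark

The hypothesis that $\psi$ is unary cannot be dropped, whatever axioms are added. The argument is the familiar encoding of grammars by recursive queries.

\proposition \label{prop:Sharp}
If $\psi$ may contain closures of relations between pairs, then the inclusions $\varphi\vdash\psi$ valid in all structures are not recursively enumerable.
\endproposition
\proof
It is undecidable whether a linear context-free grammar generates all words \cite{BB}, and coding letters by words reduces this to a two-letter alphabet $\{p,q\}$. Failure to generate all words is recursively enumerable, so success is not.

Regard $p$ and $q$ as binary relations and words as their composites. A production $N\to sN's'$, with $s$ and $s'$ words, relates a pair $(x,y)$ to a pair $(x',y')$ when $s(x,x')\wedge s'(y',y)$. The sequences of productions leading from the start symbol to a given nonterminal form a regular language. Regular expressions for these languages, followed by the terminal productions, yield a formula $\psi(x,y)$ saying that some path from $x$ to $y$ spells a generated word. Testing on structures that consist of a single path shows that $(p\vee q)^\star(x,y)$ implies $\psi(x,y)$ in all structures if, and only if, every word is generated.
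\endproof

\section{Local Representations}
\label{section:LocalRepresentations}

The next sections concern the one-sorted calculus. From here on composition is written by juxtaposition. A \textbf{signature} now means a set of operations with
\[
\{\wedge,\otimes,1\}\;\subseteq\;\Sigma\;\subseteq\;\{\wedge,\otimes,1,\vee,0,\top,(-)^\circ,(-)^\star\}.
\]
A \textbf{law} is a universal first-order sentence in $\Sigma$ that is true in the algebra of all binary relations on $M$, for every set $M$. Valid equations and quasi-equations are laws.

\definition
A $\Sigma$-algebra $\fA$ is \textbf{$k$-representable} if for every subset $B$ with at most $k$ elements there are a set $M$ and an injection $h$ from $\fA$ to the relations on $M$, such that $h$ preserves the constants and preserves each operation whenever its arguments lie in $B$.
\enddefinition

\lemma \label{lemma:Local}
A $k$-representable algebra satisfies every law having at most $k$ distinct subterms.
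\endlemma
\proof
Given values in $\fA$ for the variables, let $B$ be the set of values of the subterms and choose $h$. When the variables are given the images of their values, each subterm evaluates to the image of its value. Since $h$ is injective, each equation occurring in the law has the same truth value in $\fA$ as for relations on $M$.
\endproof

\theorem \label{theorem:NoFiniteAxioms}
For any signature $\Sigma$, no finite set of laws implies all the valid equations. The same is true of any set of laws with a bound on the number of subterms.
\endtheorem
\proof
By Lemma \ref{lemma:Local}, it suffices to find for each $k$ a $k$-representable algebra that violates a valid equation. Reducts of $k$-representable algebras are $k$-representable. So, if $\Sigma$ does not contain converse, take a reduct of the algebra of Proposition \ref{prop:Lattices}. Otherwise take a reduct of that of Proposition \ref{prop:Allegories}.
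\endproof

\section{Kleene Lattices}
\label{section:Lattices}

Take variables $t$, $b$ and $r$. For a term $g$ define $L_1(g)=g$ and $L_{j+1}(g)=t\wedge L_j(g)b$. For each $K\geq 1$ the inclusion
\begin{equation} \label{eq:Ladder}
1\wedge L_{K+1}(t)\,r\;\leq\;L_{K+1}\bigl(t(1\wedge b^Krt)\bigr)\,r
\end{equation}
is valid, and it is an equation since $\wedge$ is available. Indeed, if $(x,x)$ lies in the left side, there is a $b$-path $p_0,\dots,p_K$ with $t(x,p_j)$ for all $j$ and with $r(p_K,x)$. Then $p_0$ lies on a loop spelling $b^Krt$, so the same path witnesses the right side. Families of inclusions exploiting such loops were used against finite equational bases in \cite{DP20}.

The proof just given carries along the path the fact that $p_j$ leads back to $x$. Without converse, this fact is not a relation \emph{from} $x$ \emph{to} $p_j$. The algebra below is arranged so that a law of bounded size can only track it for boundedly many steps.

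\subsection{The Structures}

Fix $K\geq 3$. Let $Y=\mathbb N\times\mathbb Q$, and call the subsets $\{c\}\times\mathbb Q$ \textbf{lines}. Colour the points \textbf{bright} or \textbf{dark} so that both colours are dense in each line. Let $G$ be the set of bright points.

A pattern on a line marks some of its points and assigns them \textbf{levels}. There are two kinds.
\begin{enumerate}
\item An \textbf{ordinary pattern} marks a decreasing unbounded sequence of dark points, all of level $0$. Above them it marks $K+1$ bright points, of levels $1,\dots,K+1$ in increasing order.
\item For $1\leq m\leq K$, an \textbf{$m$-pattern} marks a decreasing unbounded sequence of bright points, all of level $m$. Above them it marks $K-m$ bright points, of levels $m+1,\dots,K$ in increasing order.
\end{enumerate}
A pattern gives each point of its line a \textbf{label} $(\epsilon,\chi,d)$. Here $\epsilon$ is $1$ if the point is marked and $0$ if not, and $\chi$ is $1$ if it is bright and $0$ if not. The \textbf{height} $d$ of an unmarked point is the largest level of a marked point below it. The height of a marked point of level $\ell$ is $\max(\ell-1,0)$. All labels lie in the set
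\[
\Lambda=\{(0,\chi,d)\mid d\leq K+1\}\cup\{(1,1,d)\mid d\leq K\}\cup\{(1,0,0)\},
\]
which is ordered componentwise. Two facts will be used repeatedly.
\begin{enumerate}
\item[(a)] Every ordinary pattern exhibits all labels in $\Lambda$. Any label can be placed at any given point of the right colour by some ordinary pattern.
\item[(b)] In an $m$-pattern the maximal dark label is $(0,0,K)$, and the maximal bright labels are $(0,1,K)$ and $(1,1,K-1)$. Each of these three can be placed at any given point of the right colour by some $m$-pattern.
\end{enumerate}
Notice that (b) does not depend on $m$.

Now fix $m$. An \textbf{observer} consists of a line, called its \textbf{home}, an $m$-pattern on that line, and an ordinary pattern on every other line. Let $X$ be the set of all observers. Each pair in $X\times Y$ thus has a label. The \textbf{basic relations} on $X\sqcup Y$ are the following:
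\begin{enumerate}
\item on $X\times X$: the identity, the relation $\alpha_X$ of having different homes, and the full relation;
\item on $Y\times Y$: the identity, the relation $b$ of lying strictly below on the same line, the relation $\alpha_Y$ of lying on different lines, and the full relation;
\item on $Y\times X$: the relation $r$ of lying on the home of the observer, and its complement $\bar r$;
\item on $X\times Y$: for each up-set $U\subseteq\Lambda$, the set $[U]$ of pairs whose label is in $U$;
\item the restriction of any of these to $G$ at either or both of its ends in $Y$.
\end{enumerate}
The restriction of $[U]$ is $[U^G]$, where $U^G$ is the set of bright labels in $U$. It is nonempty whenever $U$ is.

The finite unions of basic relations form a finite lattice, containing the empty, identity and full relations on $X\sqcup Y$. By (a), the inclusions between such unions do not depend on $m$. So there is a single lattice $\fA$, with an embedding $h_m$ into relations for each $m$. For $x\in\fA$, write $U_x$ for the up-set giving its part in $X\times Y$.

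\subsection{Composition}

For a nonempty up-set $U$ define subsets $U''\subseteq U'$ of $Y$ as follows. Let $U'=Y$ if $U$ contains a dark label, and $U'=G$ otherwise. Let $U''=Y$ if $(0,0,K)\in U$. Failing that, let $U''=G$ if $U$ contains $(0,1,K)$ or $(1,1,K-1)$, and let $U''$ be empty otherwise.

\lemma \label{lemma:Table}
Apart from the composites $[U]b$ and their restrictions to $G$, every composite of two basic relations is a union of basic relations that does not depend on $m$.
\endlemma
\proof
Identities and outer restrictions to $G$ cause no difficulty. Among the relations in (1)--(3) one has
\[
bb=b,\qquad br=r,\qquad b\bar r=\bar r,\qquad b\alpha_Y=\alpha_Yb=\alpha_Y,\qquad \alpha_Yr=r\alpha_X=\bar r,
\]
and every other composite of two composable non-identity relations is full. This uses that there are infinitely many lines. By density, nothing changes if a middle point in $Y$ is required to be bright.

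Let $U$ be nonempty. Choosing the middle observer with the help of (a) and (b) gives
\begin{gather*}
\alpha_X[U]=(X\times X)[U]=X\times U',\qquad \bar r[U]=Y\times U',\\
r[U]=\bigl(\alpha_Y\cap(Y\times U')\bigr)\cup(Y\times U'').
\end{gather*}
Choosing the middle point on a suitable line with an ordinary pattern gives
\[
[U]\alpha_Y=[U](Y\times Y)=X\times Y,\qquad [U]\bar r=X\times X.
\]
In the same way $[U]r$ contains $\alpha_X$. By (b), it is $X\times X$ if $U''$ is nonempty and is $\alpha_X$ otherwise. In the last four composites, requiring the middle point to be bright replaces $U$ by $U^G$.
\endproof

In an ordinary pattern, the labels found strictly below a point of height $d$ form the set
\[
B_d=\{(0,\chi,e)\mid e\leq d\}\cup\{(1,1,e)\mid e<d\}\cup\{(1,0,0)\}.
\]
For a nonempty up-set $U$, let $\delta(U)$ be the least $d$ such that $U$ meets $B_d$. Let $U^b$ be the set of labels of height at least $\delta(U)$.

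\lemma \label{lemma:Gap}
If $\delta(U)\neq m$, then $[U]b=[U^b]$.
\endlemma
\proof
On a line with an ordinary pattern this is the definition of $\delta$. So consider a point $p$ of height $d$ in an $m$-pattern.

If $p$ is not a marked point of level $m$, then $d\geq m$. The labels below $p$ lie in $B_d$ and include its maximal elements $(0,1,d)$ and $(1,1,d-1)$. So one of them is in $U$ if, and only if, $\delta(U)\leq d$.

If $p$ is marked of level $m$, then $d=m-1$. The labels below $p$ lie in $B_m$ and include its maximal elements. So one of them is in $U$ if, and only if, $\delta(U)\leq m$. By hypothesis this is equivalent to $\delta(U)\leq d$.
\endproof

Call $m$ \textbf{safe} for $x\in\fA$ if $U_x$ is empty or $m$ differs from both $\delta(U_x)$ and $\delta(U_x^G)$. At most two values of $m$ are unsafe. By the two lemmas, for all $x,x'\in\fA$ there is a unique element $xx'$ such that
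\begin{equation} \label{eq:Safe}
h_m(xx')=h_m(x)h_m(x')\qquad\text{for every $m$ safe for $x$.}
\end{equation}
This defines composition in $\fA$. Put $x^0=1$ and $x^{j+1}=xx^j$, and let $x^\star$ be the join of these elements in the finite lattice $\fA$. Only the left factor matters in \eqref{eq:Safe}. So $h_m(x^\star)=h_m(x)^\star$ whenever $m$ is safe for $x$.

\proposition \label{prop:Lattices}
If $K>2k$, then $\fA$ is a $k$-representable algebra for all the operations other than converse. It violates \eqref{eq:Ladder}.
\endproposition
\proof
Given $k$ elements, some $m$ is safe for all of them, and $h_m$ is the required injection.

Interpret $b$ and $r$ as the relations so named, and $t$ as the up-set of marked labels. Then $\delta(t)=0$, so that $tb$ is all of $X\times Y$ and $L_j(t)=t$ for every $j$. Also $t''=G$, so that $tr=X\times X$. The left side of \eqref{eq:Ladder} is therefore the identity on $X$.

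On the other hand $b^Kr=r$, and $1\wedge rt$ is the identity on $G$. Put $g_j=\{(1,1,d)\mid d\geq j-1\}$. Then $t(1\wedge b^Krt)=g_1$. Since $\delta(g_j)=j$, one has $t\wedge g_jb=g_{j+1}$ for $1\leq j\leq K$. So the right side is $g_{K+1}r$. But $g_{K+1}=\{(1,1,K)\}$, for which $g_{K+1}''$ is empty. Thus the right side is $\alpha_X$, which is disjoint from the identity.
\endproof

\section{Kleene Allegories}
\label{section:Allegories}

With converse available a different family is needed. Take variables $a_i$ and $c_i$ for $i\in\Zn$, and put
\[
s=\bigwedge_i a_i^\circ c_i,\qquad R_i=a_ia_{i+1}^\circ\wedge c_ic_{i+1}^\circ.
\]
The inclusion
\begin{equation} \label{eq:Necklace}
1\wedge a_0\,s\,c_0^\circ\;\leq\;R_0R_1\cdots R_{n-1}
\end{equation}
is valid. For if $(u_0,u_0)$ lies in the left side, there are $v$, $w$ and $u_1,\dots,u_{n-1}$ with $a_i(u_i,v)$ and $c_i(u_i,w)$ for all $i$. Then $R_i(u_i,u_{i+1})$ holds for all $i$. This is a version of the family of rhombi in \cite[\S 2.158]{FS}. The algebra below pretends that some pairs $(v,w)$ have all $n$ witnesses $u_i$, when in any representation one is missing.

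\subsection{The Structure}

Fix $n\geq 4$. A \textbf{configuration} consists of the following data, on three disjoint sets $U$, $V$ and $W$.
\begin{enumerate}
\item There is a linear order on $U$, and each $u\in U$ has a \textbf{type} in $\Zn$. Write $U_i$ for the points of type $i$.
\item A pair of points $u\in U_i$ and $u'\in U_{i+1}$ with $u'<u$ is called \textbf{inverted}. Each inverted pair has a colour, either $V$ or $W$.
\item There are incidence relations from $U$ to $V$ and to $W$, written $u\in v$ and $u\in w$. Write $I(v,w)$ for the set of types of the points incident with both $v$ and $w$.
\item There are subsets $S_m\subseteq V\times W$ for $m\in\Zn$.
\end{enumerate}
Two conditions are imposed. An inverted pair incident with a common element of $V$ has colour $V$, and likewise for $W$. And $I(v,w)=\Zn\setminus\{m\}$ whenever $(v,w)\in S_m$.

By the first condition, no inverted pair is incident both with a common $v$ and with a common $w$. Consequently $I(v,w)$ is never all of $\Zn$, for that would give $u_0<u_1<\dots<u_0$.

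Classify the ordered pairs outside $V\times W$ and $W\times V$ by the isomorphism type of the data induced on them. The classes are called \textbf{atoms}, and there are finitely many. The atoms in $U_i\times V$ are incidence $a_i$ and non-incidence $\bar a_i$. Those in $U_i\times W$ are $c_i$ and $\bar c_i$. The atoms in $V\times V$ and in $W\times W$ are equality and inequality.

\lemma \label{lemma:Configuration}
There is a configuration with the following properties.
\begin{enumerate}
\item A composite of two atoms that does not lie in $V\times W$ or $W\times V$ is a union of atoms.
\item The composites $\bar a_i^\circ c_i$, $a_i^\circ\bar c_i$ and $\bar a_i^\circ\bar c_i$ are all of $V\times W$.
\item If $w\in W$ and $u\in U$ is not of type $m$, there are $v\ni u$ and $v'\not\ni u$ with $(v,w),(v',w)\in S_m$. For any $w,w'\in W$ and any $m$, there are at least two $v$ with $(v,w),(v,w')\in S_m$. The same statements hold with $V$ and $W$ exchanged.
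\item Every proper subset of $\Zn$ is $I(v,w)$ for some pair lying in no $S_m$.
\end{enumerate}
\endlemma
\proof
Call a sequence of points an \emph{$m$-chain} if it is increasing and its types are $m+1,\dots,m-1$ in this order. It contains no inverted pair.

Begin with a finite configuration satisfying (4). It has a separate pair $(v,w)$ for each proper subset, incident with just the appropriate part of a separate $m$-chain, where $m$ is outside the subset. The remaining inverted pairs are coloured arbitrarily. It now suffices to show that each instance of (1)--(3) can be met by a finite extension of a finite configuration, changing neither the old data nor $I(v,w)$ for old pairs. The union of a countable chain of such extensions, meeting all instances in turn, is then as required. New pairs are placed in no $S_m$ unless this is said.

For (1), the three points involved do not include elements of both $V$ and $W$. By symmetry, suppose that they avoid $W$. It is enough to show that if $p,p'$ are old points, possibly equal, then any configuration on $\{p,q,p'\}$ extending the data on $\{p,p'\}$ can be realized by a new point $q$. If $q\in V$, make it incident only with those of $p,p'$ that are prescribed. If $q\in U$, place it in the order and give it incidences and colours with respect to $p$ and $p'$ as prescribed. Give it no other incidences, and give the colour $V$ to all other inverted pairs containing it. In both cases the conditions are preserved, and no old set $I(v,w)$ changes.

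For (2), add a point of type $i$ incident with at most one of the given $v$ and $w$, and with nothing else. Colour its inverted pairs $W$ if it is incident with $w$, and $V$ otherwise.

For (3), add a new $v$. For each of the one or two given elements $w$, add a separate $m$-chain of new points, incident with $v$ and that $w$ only, and put $(v,w)$ in $S_m$. If $u\in v$ is required, add that incidence. If moreover $u\in w$, then use $u$ itself as the member of its type in the $m$-chain for $w$, which is possible since this type is not $m$. Colour an inverted pair containing a new point $V$ if both its members are incident with $v$, and $W$ otherwise. The points common to $v$ and a given $w$ are exactly those of its $m$-chain, so no pair is required to have both colours. Old sets $I(v',w')$ do not change, since the new points are incident with no old element of $V$. Repeating the step gives two such $v$.
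\endproof

\subsection{The Algebra}

Fix such a configuration. Let $\fA$ be the finite lattice whose elements consist of a union of atoms and two up-sets of subsets of $\Zn$, one for $V\times W$ and one for $W\times V$. Converse reverses the atoms and exchanges the two up-sets.

Take distinct $m,m'\in\Zn$ and put $S=S_m\cup S_{m'}$. Give a pair $(v,w)$, and also its reverse, the \textbf{label} $\Zn$ if it lies in $S$, and the label $I(v,w)$ otherwise. Let $h_{m,m'}(x)$ consist of the atoms of $x$ and the pairs whose label lies in the appropriate up-set of $x$. Every subset of $\Zn$ occurs as a label, by (3) and (4). So $h_{m,m'}$ is a lattice embedding. It preserves converse, $0$, $1$ and $\top$. For $x,x'\in\fA$, put
\[
D(x,x')=\{i\mid a_i^\circ\leq x \text{ and } c_i\leq x'\},\qquad D'(x,x')=\{i\mid c_i^\circ\leq x\text{ and }a_i\leq x'\}.
\]
Call $(m,m')$ \textbf{safe} for $(x,x')$ if neither of these sets is $\{m\}$ or $\{m'\}$.

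\lemma \label{lemma:Composition}
For all $x,x'\in\fA$ there is a unique element $xx'$ such that
\[
h_{m,m'}(xx')=h_{m,m'}(x)\,h_{m,m'}(x')
\]
for every $(m,m')$ safe for $(x,x')$.
\endlemma
\proof
Safe pairs exist since $n\geq 4$, and this gives uniqueness. For existence, consider the contributions to the composite in turn.

Identity atoms cause no difficulty. The image of a nonempty up-set contains $S$ or its converse. Every type differs from one of $m$ and $m'$. So by Lemma \ref{lemma:Configuration}(3), the composite of such an image with a composable non-identity atom, or with such an image in the opposite direction, is the full relation between the relevant sets $U_i$, $V$ or $W$. This does not depend on $m$ or $m'$.

By parts (1) and (2) of that lemma, the composites of two atoms are unions of atoms or are full, with the exception of $a_i^\circ c_i$ and $c_i^\circ a_i$. Together the former contribute the pairs $(v,w)$ such that $I(v,w)$ meets $D(x,x')$. These are the pairs whose \emph{label} meets $D(x,x')$. This is clear outside $S$. For a pair in $S_m$, it says that $D(x,x')$ is nonempty if, and only if, it contains an element other than $m$. That holds by safety, and likewise for $S_{m'}$. So the contribution is the image of the up-set of subsets meeting $D(x,x')$. The case of $c_i^\circ a_i$ is symmetric.
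\endproof

This defines composition. To define closure, put $x_0=1$ and $x_{j+1}=(1\vee x)x_j$, and let $x^\star$ be the join of the $x_j$. The sequence $(x_j)$ is increasing, as is seen by applying Lemma \ref{lemma:Composition} at each step.

\proposition \label{prop:Allegories}
If $n\geq 2k^2+2k+2$, then $\fA$ is a $k$-representable algebra for all the operations. It violates \eqref{eq:Necklace}.
\endproposition
\proof
Let $B$ have $k$ elements. Safety for the $k^2$ pairs from $B$ excludes at most $2k^2$ values of $m$ and $m'$. For $x\in B$, the sets $D(1\vee x,x_j)$ increase with $j$, so they include at most one singleton. The same is true of $D'$. Thus safety for all the pairs $(1\vee x,x_j)$ excludes at most $2k$ further values. Choose distinct $m$ and $m'$ among those remaining. Then $h_{m,m'}$ preserves composites of elements of $B$. It also sends each $x_j$ to the $j$-th power of the image of $1\vee x$, so it preserves their closures.

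Interpret $a_i$ and $c_i$ as the atoms so named. In $\fA$, the element $a_i^\circ c_i$ is the up-set of subsets containing $i$. So $s$ is the nonempty up-set $\{\Zn\}$. Hence $a_0s=U_0\times W$, and the left side of \eqref{eq:Necklace} is the identity on $U_0$, which is nonempty.

The right side involves only composites of atoms lying in $U\times U$, which are computed as in the configuration. A pair in $R_i$ is incident with a common $v$ and with a common $w$, so it is not inverted. Thus each $R_i$ is contained in the strict order of $U$. So is their composite, which is therefore disjoint from the identity.
\endproof

This completes the proof of Theorem \ref{theorem:NoFiniteAxioms}.

\section{Prospectus}
\label{section:Prospectus}

Some questions left open by these results can be described briefly.

\subsection{Axioms Relative to the Closure-Free Laws}

The inclusions \eqref{eq:Ladder} and \eqref{eq:Necklace} do not mention closure. What has been shown is that no finite collection of laws, with or without closure, generates them. It is not decided here whether finitely many one-sorted laws for closure become complete once \emph{all} the closure-free laws are granted. A counterexample would need infinite algebras, since in a finite Kleene algebra each closure is a finite join of powers.

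\subsection{Least Fixed Points}

The proof of Proposition \ref{prop:Invariant} uses only that a closure is the least solution of a positive inclusion. This suggests a version of Theorem \ref{theorem:Completeness} for `double categories of relations' with all least fixed points, having Datalog programs on the left and monadic programs on the right. The rank in \S \ref{section:Descriptions} would then have to count fixed points in the way that it now counts paths.

\subsection{Theories and Function Symbols}

The signatures above are purely relational and no axioms are assumed of them. The applications envisioned in \cite{Lambert} involve both axioms and function symbols, the latter interpreted by the ordinary arrows of the double category. Functionality can force identifications between unnamed points of an amalgam, so Proposition \ref{prop:Gluing} does not apply as it stands. It would be of interest to know for which relational theories and ologs Kozen's rule remains complete.

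\refs

\bibitem[Andr\'eka et al., 2011]{AMN} Hajnal Andr\'eka, Szabolcs Mikul\'as and Istv\'an N\'emeti. ``The Equational Theory of Kleene Lattices.'' \textit{Theoretical Computer Science}, 412(52), pp. 7099-7108, 2011.

\bibitem[Baker \& Book, 1974]{BB} Brenda S. Baker and Ronald V. Book. ``Reversal-Bounded Multipushdown Machines.'' \textit{Journal of Computer and System Sciences}, 8(3), pp. 315-332, 1974.

\bibitem[Bonchi et al., 2018]{BSS} Filippo Bonchi, Jens Seeber and Pawe{\l} Soboci\'nski. ``Graphical Conjunctive Queries.'' \textit{Proceedings of CSL 2018}, LIPIcs, 2018.

\bibitem[Bonchi et al., 2023]{BDS} Filippo Bonchi, Alessandro Di Giorgio and Alessio Santamaria. ``Deconstructing the Calculus of Relations with Tape Diagrams.'' \textit{Proceedings of the ACM on Programming Languages}, 7(POPL), 2023.

\bibitem[Bonchi et al., 2025]{BDD} Filippo Bonchi, Alessandro Di Giorgio and Elena Di Lavore. ``A Diagrammatic Algebra for Program Logics.'' \textit{Proceedings of FoSSaCS 2025}, Springer, 2025.

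\bibitem[Brunet \& Pous, 2015]{BP} Paul Brunet and Damien Pous. ``Petri Automata for Kleene Allegories.'' \textit{Proceedings of LICS 2015}, IEEE, 2015.

\bibitem[Carboni \& Walters, 1987]{CW} A. Carboni and R.F.C. Walters. ``Cartesian Bicategories I.'' \textit{Journal of Pure and Applied Algebra}, 49(1), pp. 11-32, 1987.

\bibitem[Courcelle, 1991]{Courcelle} Bruno Courcelle. ``Recursive Queries and Context-Free Graph Grammars.'' \textit{Theoretical Computer Science}, 78(1), pp. 217-244, 1991.

\bibitem[Doumane \& Pous, 2018]{DP18} Amina Doumane and Damien Pous. ``Completeness for Identity-Free Kleene Lattices.'' \textit{Proceedings of CONCUR 2018}, LIPIcs, 2018.

\bibitem[Doumane \& Pous, 2020]{DP20} Amina Doumane and Damien Pous. ``Non Axiomatisability of Positive Relation Algebras with Constants, via Graph Homomorphisms.'' \textit{Proceedings of CONCUR 2020}, LIPIcs, 2020.

\bibitem[Feferman \& Vaught, 1959]{FV} S. Feferman and R.L. Vaught. ``The First Order Properties of Products of Algebraic Systems.'' \textit{Fundamenta Mathematicae}, 47, pp. 57-103, 1959.

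\bibitem[Freyd \& Scedrov, 1990]{FS} Peter J. Freyd and Andre Scedrov. \textit{Categories, Allegories}. North Holland, 1990.

\bibitem[Gheerbrant \& ten Cate, 2012]{GtC} Am\'elie Gheerbrant and Balder ten Cate. ``Complete Axiomatizations of Fragments of Monadic Second-Order Logic on Finite Trees.'' \textit{Logical Methods in Computer Science}, 8(4), 2012.

\bibitem[Hodkinson \& Mikul\'as, 2000]{HM} Ian Hodkinson and Szabolcs Mikul\'as. ``Axiomatizability of Reducts of Algebras of Relations.'' \textit{Algebra Universalis}, 43, pp. 127-156, 2000.

\bibitem[Kozen, 1994]{Kozen} Dexter Kozen. ``A Completeness Theorem for Kleene Algebras and the Algebra of Regular Events.'' \textit{Information and Computation}, 110(2), pp. 366-390, 1994.

\bibitem[Kozen \& Silva, 2020]{KS} Dexter Kozen and Alexandra Silva. ``Left-Handed Completeness.'' \textit{Theoretical Computer Science}, 807, pp. 220-233, 2020.

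\bibitem[Lambert, 2022]{Lambert} Michael Lambert. ``Double Categories of Relations.'' \textit{Theory and Applications of Categories}, 38, 2022, arXiv:2107.07621.

\bibitem[Monk, 1964]{Monk} J. Donald Monk. ``On Representable Relation Algebras.'' \textit{Michigan Mathematical Journal}, 11, pp. 207-210, 1964.

\bibitem[Nakamura, 2017]{Nakamura} Yoshiki Nakamura. ``Partial Derivatives on Graphs for Kleene Allegories.'' \textit{Proceedings of LICS 2017}, IEEE, 2017.

\bibitem[Nasu, 2025]{Nasu} Hayato Nasu. ``Virtual Double Categories of Relations Relative to Fibrations.'' arXiv:2501.17869, 2025.

\bibitem[Pous, 2018]{Pous} Damien Pous. ``On the Positive Calculus of Relations with Transitive Closure.'' \textit{Proceedings of STACS 2018}, LIPIcs, 2018.

\bibitem[Redko, 1964]{Redko} V.N. Redko. ``On Defining Relations for the Algebra of Regular Events.'' \textit{Ukrainskii Matematicheskii Zhurnal}, 16, pp. 120-126, 1964.

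\bibitem[Reutter et al., 2017]{RRV} Juan L. Reutter, Miguel Romero and Moshe Y. Vardi. ``Regular Queries on Graph Databases.'' \textit{Theory of Computing Systems}, 61(1), pp. 31-83, 2017.

\endrefs

\end{document}
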